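\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gal}{\mathsf{Gal}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Gp}{\mathsf{Grp}}
\newcommand{\cl}[2]{\overline{(#1)}^{\Fc}_{#2}}

\begin{document}

\title[A short proof of the generalised Hopf formula]
{A short proof of the Hopf formula with commutators and closure operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalised Hopf formula of Duckerts-Antoine,
Everaert and Gran for the fundamental group in a semi-abelian category. The
reflector is applied to the kernel pair of the projective presentation itself,
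and the formula is read off from one exact sequence. Only elementary properties
of semi-abelian categories are needed, and the admissibility and Birkhoff
assumptions are not used.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive the generalised Hopf formula of \cite{DEG}
directly from the definitions.

For a group $B=P/K$ with $P$ free, Hopf \cite{H} showed that
\[
H_2(B,\mathbb Z)\cong\frac{K\wedge[P,P]}{[K,P]}.
\]
Janelidze \cite{J} identified this quotient with the \emph{fundamental group}
$\pi_1(B)$, that is, the Galois group of a weakly universal normal extension of
$B$ relative to abelianisation. Duckerts-Antoine, Everaert and Gran replaced
abelianisation by a composite of two reflectors
\[
\Ac\xrightarrow{\ I\ }\Bc\xrightarrow{\ F\ }\Fc .
\]
Here $\Ac$ is semi-abelian, $\Bc$ is a Birkhoff subcategory, and $\Fc$ is an
admissible regular epi-reflective subcategory of $\Bc$ whose reflector is
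\emph{protoadditive} \cite{EG}, meaning that it preserves split short exact
sequences. Their main theorem \cite[Theorem~7.4]{DEG} says that, for a projective
presentation $f\colon P\to B$ with kernel $K$,
\begin{equation}\label{formula}
\pi_1(B)\cong\frac{K\wedge\cl{[P,P]_{\Bc}}{P}}{\cl{[K,P]_{\Bc}}{K}},
\end{equation}
where the bar is the homological closure operator \cite{BG} associated with $\Fc$.

The proof in \cite{DEG} first characterises the normal extensions, using the
theorem of Janelidze and Kelly \cite{JK} that central and normal extensions agree
for Birkhoff subcategories. It then turns $f$ into a normal extension by two
successive reflections of categories of extensions, and carries the Galois group
of the result back to $P$ through two cubes of pullbacks. Duckerts-Antoine
\cite{D} later extended the formula to higher fundamental groups and to more
general categories. That approach rests on a normalisation functor constructed by
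descent \cite{DE}, for reflectors preserving pullbacks of split epimorphisms along
regular epimorphisms.

We compute with $f$ itself, although it need not be normal. Write $L=F\circ I$,
let $R$ be the kernel pair of $f$, and let $N$ be the denominator of
\eqref{formula}. The proof consists of two observations.
\begin{enumerate}
\item The $3\times3$ Lemma and protoadditivity give a short exact sequence
\[
0\to K/N\to L(R)\to L(P)\to0 .
\]
It shows that the ``Galois group'' of $f$ is the right-hand side of
\eqref{formula}, and it also gives a test for normality.
\item Dividing $P$ by $N$ changes neither $L(P)$ nor $L(R)$, because $R$ is
symmetric. So $P/N\to B$ is normal and has the same Galois group as $f$.
\end{enumerate}
No theory of central extensions, no descent argument and no property of the
commutator or of the closure beyond their definitions is required. Nor do we use
that $\Fc$ is admissible or that $\Bc$ is closed under quotients.

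Several ingredients are borrowed. The idea of applying $F$ to the split exact
sequence of a kernel pair projection comes from \cite{DEG}, where it is used for
$\Bc$-central extensions. The intersection of $K$ with the kernel of $R\to L(R)$,
and the argument that it is normal in $P$, come from the theory of Baer invariants
\cite{EV}; in \cite{D} this intersection is the kernel of the normalisation. For
Birkhoff reflectors, the image of the kernel pair of a presentation is related to
the Hopf formula through \v Cech homology in \cite{CE,AV}. Lemma~\ref{invert} is
folklore and Lemma~\ref{invariance} is due to Janelidze \cite{J}; we prove both.
Our contribution is the direct route through (1) and (2).

\section{Semi-abelian categories}\label{prelim}

Throughout, $\Ac$ is a semi-abelian category \cite{JMT}: it is pointed,
Barr-exact and protomodular, and has binary coproducts. We write $K[f]$ for the
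domain of the kernel $\ker f$ of an arrow $f$, and say that an arrow \emph{kills}
a subobject if it is zero on it. A \emph{short exact sequence} is a regular
epimorphism together with its kernel. We use the following standard facts
\cite{BB,B,JMT}.
\begin{itemize}
\item[(S1)] A regular epimorphism is the cokernel of its kernel. Regular
epimorphisms are stable under composition, pullbacks and finite products.
\item[(S2)] In a morphism of short exact sequences, the right-hand square is a
pullback if and only if the arrow between the kernels is invertible.
\item[(S3)] ($3\times3$ Lemma.) If the three columns and the two upper rows of a
commutative $3\times3$ diagram are short exact, then so is the bottom row.
\item[(S4)] The injections $X\to X\times Y\leftarrow Y$ are jointly epimorphic.
\item[(S5)] The image of a normal subobject under a regular epimorphism is normal.
\end{itemize}

Subcategories are full and replete. A reflective subcategory is \emph{regular
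epi-reflective} if the components of the unit are regular epimorphisms. It is then
closed under limits and subobjects, so its regular epimorphisms and short exact
sequences are just those of $\Ac$ whose terms lie in it.

\begin{lemma}\label{invert}
Let $L\colon\Ac\to\Fc$ be a reflector with unit $\eta$, and $q\colon X\to Y$ a
regular epimorphism. If $\eta_X$ kills $K[q]$, then $L(q)$ is invertible.
\end{lemma}

\begin{proof}
An arrow from $X$ to an object $Z$ of $\Fc$ factors through $\eta_X$, so it kills
$K[q]$ and factors uniquely through $q$. Thus $\mathrm{Hom}(q,Z)$ is bijective for
every $Z$ in $\Fc$, which means that $L(q)$ is invertible.
\end{proof}

\section{Normal extensions and the fundamental group}\label{galois}

Let $\Fc$ be a regular epi-reflective subcategory of $\Ac$, with reflector $L$ and
unit $\eta$, and put $T(X)=K[\eta_X]$. By naturality, every arrow $X\to Y$ maps
$T(X)$ into $T(Y)$.

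An \emph{extension} of $B$ is a regular epimorphism $f\colon A\to B$. It is a
\emph{projective presentation} if $A$ is projective with respect to regular
epimorphisms. The kernel pair $R[f]$ has projections $r_1,r_2\colon R[f]\to A$, a
diagonal $\delta$ and a symmetry $\sigma$. The arrow
$k=\langle0,\ker f\rangle\colon K[f]\to R[f]$ is a kernel of $r_1$, and
$r_2k=\ker f$.

\begin{definition}
An extension $f\colon A\to B$ is \emph{normal} if the square
\[
\xymatrix@R=18pt{
R[f]\ar[r]^-{r_1}\ar[d]_-{\eta_{R[f]}} & A\ar[d]^-{\eta_A}\\
L(R[f])\ar[r]_-{L(r_1)} & L(A)}
\]
is a pullback. A normal extension of $B$ is \emph{weakly universal} if it factors
through every normal extension of $B$. For any extension $f$, normal or not, put
\[
\Gal(f)=K[L(r_1)]\wedge K[L(r_2)]\ \leq\ L(R[f]).
\]
The \emph{fundamental group} of $B$ is $\pi_1(B)=\Gal(p)$, where $p$ is a weakly
universal normal extension of $B$.
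\end{definition}

These are the notions of \cite{J,DEG}. The monadicity of normal extensions
required there is automatic in a Barr-exact category. An object of $\Ac$ carries
at most one internal group structure \cite{BB}, so it is enough to determine
$\pi_1(B)$ as an object.

We shall work with the arrow
\[
\kappa_f=\eta_{R[f]}\circ k\colon K[f]\to L(R[f]).
\]
It is natural in $f$. Indeed, if $f$ and $f'$ are extensions of $B$ and $f=f'a$,
then $a$ induces $a_0\colon K[f]\to K[f']$ and $a_1\colon R[f]\to R[f']$, and the
naturality of $\eta$ gives
\begin{equation}\label{natural}
\kappa_{f'}\circ a_0=L(a_1)\circ\kappa_f .
\end{equation}

\section{A composite adjunction}\label{composite}

\noindent\textbf{Convention.} \emph{In the rest of the paper, $\Bc$ is a regular
epi-reflective subcategory of $\Ac$ with reflector $I$ and unit $\eta^1$, and
$\Fc$ is a regular epi-reflective subcategory of $\Bc$ with protoadditive
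reflector $F$ and unit $\eta^2$. Section~\ref{galois} is applied to $L=F\circ I$,
whose unit is $\eta_X=\eta^2_{I(X)}\circ\eta^1_X$.}

\medskip
We recall the two operations occurring in \eqref{formula}. The \emph{closure}
$\overline{M}^{\Fc}_X$ of a normal subobject $M$ of $X$ is the kernel of
$X\to X/M\to L(X/M)$. Put $V(X)=K[\eta^1_X]$. For an extension $f\colon A\to B$
with kernel $K$, the \emph{relative commutator} $[K,A]_{\Bc}$ is the kernel of
$V(r_1)\colon V(R[f])\to V(A)$, viewed as a subobject of $K$. In other words,
\[
[K,A]_{\Bc}=k^{-1}(V(R[f]))=K[\eta^1_{R[f]}\circ k].
\]
For the extension $A\to0$ the arrow $k$ is a split monomorphism, hence so is
$I(k)$. From $\eta^1_{R[f]}\circ k=I(k)\circ\eta^1_A$ we then get
$[A,A]_{\Bc}=V(A)$. Therefore $A/[A,A]_{\Bc}=I(A)$, and
\begin{equation}\label{numerator}
\cl{[A,A]_{\Bc}}{A}=T(A).
\end{equation}

Now let $f\colon A\to B$ be any extension, and write
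\[
K=K[f],\qquad R=R[f],\qquad N=\cl{[K,A]_{\Bc}}{K}.
\]

\begin{lemma}\label{sequence}
There is a morphism of short exact sequences
\[
\xymatrix@R=20pt{
0\ar[r] & K\ar[r]^-{k}\ar[d]_-{e} & R\ar[r]^-{r_1}\ar[d]^-{\eta_R}
 & A\ar[r]\ar[d]^-{\eta_A} & 0\\
0\ar[r] & K/N\ar[r]_-{m} & L(R)\ar[r]_-{L(r_1)} & L(A)\ar[r] & 0}
\]
in which $e$ is the quotient map. In particular $\kappa_f=me$ has kernel $N$.
\end{lemma}

\begin{proof}
The columns of the commutative diagram
\[
\xymatrix@R=18pt{
{[K,A]_{\Bc}}\ar[r]\ar[d] & V(R)\ar[r]^-{V(r_1)}\ar[d] & V(A)\ar[d]\\
K\ar[r]^-{k}\ar[d] & R\ar[r]^-{r_1}\ar[d]^-{\eta^1_R} & A\ar[d]^-{\eta^1_A}\\
{K/[K,A]_{\Bc}}\ar[r] & I(R)\ar[r]_-{I(r_1)} & I(A)}
\]
are short exact. So are the two upper rows, since $r_1$ and $V(r_1)$ are split by
$\delta$ and $V(\delta)$. By (S3) the bottom row is short exact. It is split by
$I(\delta)$, and it lies in $\Bc$ because $\Bc$ is closed under subobjects. The
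protoadditive functor $F$ takes it to a short exact sequence
\[
0\to F(K/[K,A]_{\Bc})\to L(R)\to L(A)\to0,
\]
to which it is mapped by $\eta^2$. Finally, the regular epimorphism
$K\to K/[K,A]_{\Bc}\to F(K/[K,A]_{\Bc})$ has kernel $N$, by the definition of the
closure.
\end{proof}

\begin{lemma}\label{readoff}
\begin{enumerate}
\item The extension $f$ is normal if and only if $\kappa_f$ is a monomorphism,
that is, if and only if $N=0$.
\item One has $N\leq K\wedge T(A)$ and $\Gal(f)\cong(K\wedge T(A))/N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{sequence} and (S2), $f$ is normal if and only if $e$ is
invertible.

(2) Since $m$ is a kernel of $L(r_1)$, we may identify $\Gal(f)$ with the kernel
of $L(r_2)\,m\colon K/N\to L(A)$. Its inverse image under $e$ is the kernel of
\[
L(r_2)\,m\,e=L(r_2)\,\eta_R\,k=\eta_A\,r_2\,k=\eta_A\ker f,
\]
namely $K\wedge T(A)$. So $e$ pulls back to a regular epimorphism
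$K\wedge T(A)\to\Gal(f)$ with kernel $N$.
\end{proof}

\section{The generalised Hopf formula}\label{hopf}

We first check that the fundamental group is well defined.

\begin{lemma}\label{invariance}
If $p\colon E\to B$ and $p'\colon E'\to B$ are weakly universal normal extensions,
then $\Gal(p)\cong\Gal(p')$.
\end{lemma}

\begin{proof}
Choose $u\colon E\to E'$ and $v\colon E'\to E$ over $B$. The arrows
$\langle1,vu\rangle,\langle1,1\rangle\colon E\to R[p]$ have the same composite
with $r_1$, and both map $T(E)$ into the kernel of $\eta_{R[p]}$. As $p$ is
normal, $r_1$ and $\eta_{R[p]}$ are jointly monomorphic. Hence $vu$ is the
identity on $T(E)$, and likewise $uv$ is the identity on $T(E')$. So $u$ and $v$
restrict to inverse isomorphisms between $K[p]\wedge T(E)$ and
$K[p']\wedge T(E')$. By Lemma~\ref{readoff} these objects are $\Gal(p)$ and
$\Gal(p')$.
\end{proof}

The next lemma is the second observation of the Introduction. We keep the notation
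$K$, $R$, $N$, $e$, $m$ of Section~\ref{composite}.

\begin{lemma}\label{quotient}
For any extension $f\colon A\to B$, the subobject $N$ is normal in $A$. The
induced extension $p\colon A/N\to B$ is normal, and $\Gal(p)\cong\Gal(f)$.
\end{lemma}

\begin{proof}
Since $N=K[\eta_Rk]$, the restriction $k|_N\colon N\to R$ is a kernel of
$\langle r_1,\eta_R\rangle$. Its image under the split epimorphism $r_2$ is
$N\leq A$, which is therefore normal by (S5). Let $q\colon A\to A/N$ be the
quotient map, so that $f=pq$.

The induced arrow $q_1\colon R\to R[p]$ is the pullback of $q\times q$ along the
inclusion $R[p]\to A/N\times A/N$. It is thus a regular epimorphism with kernel
$N\times N$. The two injections of $N$ into $N\times N\leq R$ are $k|_N$ and
$\sigma k|_N$, and
\[
\eta_R\,k|_N=0,\qquad \eta_R\,\sigma\,k|_N=L(\sigma)\,\eta_R\,k|_N=0 .
\]
By (S4), $\eta_R$ kills $N\times N$. Also $\eta_A$ kills $N$, by
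Lemma~\ref{readoff}(2). Hence $L(q_1)$ and $L(q)$ are invertible by
Lemma~\ref{invert}. They commute with the images of the kernel pair projections,
so $\Gal(f)\cong\Gal(p)$.

The arrow $q_0\colon K\to K[p]$ is a pullback of $q$, so it may be identified with
$e\colon K\to K/N$. Then \eqref{natural} reads $\kappa_p\,e=L(q_1)\,m\,e$. Thus
$\kappa_p=L(q_1)\,m$ is a monomorphism, and $p$ is normal by
Lemma~\ref{readoff}(1).
\end{proof}

\begin{theorem}\label{main}
Let $f\colon P\to B$ be a projective presentation with kernel $K$. Then $B$ has a
weakly universal normal extension, and
\[
\pi_1(B)\cong\frac{K\wedge\cl{[P,P]_{\Bc}}{P}}{\cl{[K,P]_{\Bc}}{K}} .
\]
\end{theorem}

\begin{proof}
Let $N$ be the denominator and $p\colon P/N\to B$ the normal extension of
Lemma~\ref{quotient}. Given a normal extension $p'\colon E'\to B$, projectivity
provides $a\colon P\to E'$ with $p'a=f$. By \eqref{natural}, the arrow
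$\kappa_{p'}a_0=L(a_1)\kappa_f$ kills $N$. Since $\kappa_{p'}$ is a monomorphism,
$a$ kills $N$, and so induces an arrow $P/N\to E'$ over $B$. Hence $p$ is weakly
universal. Lemmas~\ref{quotient} and~\ref{readoff}(2) now give
\[
\pi_1(B)=\Gal(p)\cong\Gal(f)\cong\frac{K\wedge T(P)}{N},
\]
and $T(P)=\cl{[P,P]_{\Bc}}{P}$ by \eqref{numerator}.
\end{proof}

A Birkhoff subcategory is by definition regular epi-reflective, so
Theorem~\ref{main} contains \cite[Theorem~7.4]{DEG}.

\section{An example}

\noindent\textbf{Groups with coefficients in a class of abelian groups.}
Take $\Ac=\Gp$ and $\Bc=\Ab$, so that the relative commutators are the usual ones.
Let $\Fc$ be any regular epi-reflective subcategory of $\Ab$ containing
$\mathbb Z$. Its reflector $F$ is additive, hence protoadditive. Free abelian
groups embed in powers of $\mathbb Z$, so they belong to $\Fc$.

Let $B=P/K$ with $P$ free, and put $H=H_2(B,\mathbb Z)$. Since $P/[P,P]$ lies in
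$\Fc$, the numerator in Theorem~\ref{main} is $K\wedge[P,P]$. The map
$K/[K,P]\to P/[P,P]$ has kernel $H$ and a free abelian image $M$, so that
$K/[K,P]\cong H\oplus M$. Modulo $[K,P]$, the numerator is therefore $H$ and the
denominator is $T(H\oplus M)=T(H)$. We obtain
\[
\pi_1(B)\cong F(H_2(B,\mathbb Z)).
\]
For the torsion-free abelian groups this is $H_2(B,\mathbb Z)$ modulo torsion. The
formula also applies to the abelian groups without elements of order $4$, whose
reflection is not admissible \cite[Remark~6.1]{DEG}.

\begin{thebibliography}{99}

\bibitem{AV} F.~Afsa and T.~Van der Linden, \emph{Higher \v Cech derived functors
via Galois theory}, arXiv:2610.32507 (2026).

\bibitem{BB} F.~Borceux and D.~Bourn, \emph{Mal'cev, protomodular, homological and
semi-abelian categories}, Math. Appl. 566, Kluwer, 2004.

\bibitem{B} D.~Bourn, \emph{$3\times3$ Lemma and protomodularity}, J. Algebra
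\textbf{236} (2001), 778--795.

\bibitem{BG} D.~Bourn and M.~Gran, \emph{Torsion theories in homological
categories}, J. Algebra \textbf{305} (2006), 18--47.

\bibitem{CE} M.~Culot and T.~Everaert, \emph{The first \v Cech derived functor},
arXiv:2610.24720 (2026).

\bibitem{D} M.~Duckerts-Antoine, \emph{Fundamental group functors in descent-exact
homological categories}, Adv. Math. \textbf{310} (2017), 64--120;
arXiv:1604.03287.

\bibitem{DE} M.~Duckerts-Antoine and T.~Everaert, \emph{A classification theorem
for normal extensions}, arXiv:1604.02604 (2016).

\bibitem{DEG} M.~Duckerts-Antoine, T.~Everaert and M.~Gran, \emph{A description of
the fundamental group in terms of commutators and closure operators}, J. Pure
Appl. Algebra \textbf{216} (2012), 1837--1851. Numbering as in arXiv:1410.3218.

\bibitem{EG} T.~Everaert and M.~Gran, \emph{Homology of $n$-fold groupoids},
Theory Appl. Categ. \textbf{23} (2010), 22--41.

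\bibitem{EV} T.~Everaert and T.~Van der Linden, \emph{Baer invariants in
semi-abelian categories I: General theory}, Theory Appl. Categ. \textbf{12}
(2004), 1--33.

\bibitem{H} H.~Hopf, \emph{Fundamentalgruppe und zweite Bettische Gruppe},
Comment. Math. Helv. \textbf{14} (1942), 257--309.

\bibitem{J} G.~Janelidze, \emph{Galois groups, abstract commutators, and Hopf
formula}, Appl. Categ. Structures \textbf{16} (2008), 653--668.

\bibitem{JK} G.~Janelidze and G.~M.~Kelly, \emph{Galois theory and a general
notion of central extension}, J. Pure Appl. Algebra \textbf{97} (1994), 135--161.

\bibitem{JMT} G.~Janelidze, L.~M\'arki and W.~Tholen, \emph{Semi-abelian
categories}, J. Pure Appl. Algebra \textbf{168} (2002), 367--386.

\end{thebibliography}

\end{document}
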